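\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.85in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}
\title{Coloring curves that intersect at most $k$ times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the simple closed curves on a hyperbolic surface of genus $g$ with $n$ punctures can be colored with $O\big((k\log k)^{3g-3+n}\big)$ colors so that any two curves of the same color intersect more than $k$ times. The exponent of $k$ is optimal. This extends to every such surface, up to logarithms, Agol's coloring of the curves on the torus. We also give a bound valid for all $g$, $n$ and $k$ that is singly exponential in the complexity of the surface. The main tool is a dichotomy: two curves whose coordinates are congruent modulo $N$ either intersect at least on the order of $N^2$ times, or twist very differently about a third curve.
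\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected oriented surface of genus $g$ with $n$ punctures, whose \emph{complexity} $\xi=3g-3+n$ is positive. A `curve' is an isotopy class of essential, non-peripheral simple closed curves. We write $\iota$ for geometric intersection number, and we say that $\alpha$ and $\beta$ \emph{cross} when $\iota(\alpha,\beta)>0$.

The \emph{$k$-curve graph} $\cC_k(S)$ has a vertex for each curve, and an edge between distinct curves that intersect at most $k$ times. Its cliques are the \emph{$k$-systems}. Let $\eta_S(k)$ be its clique number and $\chi_S(k)$ its chromatic number, so that $\eta_S(k)\le\chi_S(k)$.

On the torus $T$, or equivalently the once-punctured torus, these numbers nearly coincide. Agol noticed that reducing slopes modulo a prime $p>k$ gives a proper coloring by the $p+1$ points of a projective line \cite[Lem.~8.2]{Agol}; see also \cite{GLRRX}. It follows that both numbers are asymptotic to $k$. Aougab and Gaster proved that $\eta_T(k)=k+O(\sqrt k\log k)$ \cite{AG}, and Balla, Filakovsk\'y, Kielak, Kr\'al' and Schlomberg have since computed $\eta_T(k)$ for every $k$ \cite{BFKKS}.

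In higher complexity, most work concerns cliques. For $k$ fixed and $S$ growing, see \cite{Przytycki,Greene,AG2}. For $S$ fixed, the bounds $\eta_S(k)\le e^{O(k)}$ and $\eta_S(k)\le e^{O(\sqrt k)}$ appear in \cite{Aougab} and \cite{HP}. Coloring is a harder problem. Every vertex of $\cC_k(S)$ has infinite valence, and on most surfaces there are subgraphs that defeat any greedy estimate (Example~\ref{ex:bipartite}). Even the finiteness of $\chi_S(0)$ is a result of Bestvina, Bromberg and Fujiwara, who needed it to bound the asymptotic dimension of the mapping class group \cite{BBF}. Gaster, Greene and Vlamis replaced their doubly exponential bound by $\chi_S(0)\le g\cdot4^g$ for closed $S$ \cite{GGV}. For general $k$, finiteness can be deduced from the separability of curve stabilizers \cite{LM}, but we know of no earlier estimate for the growth of $\chi_S(k)$ in $k$ on any surface with $\xi\ge2$.

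We determine this growth up to logarithms. As on the torus, there is a coloring that uses hardly more colors than the largest $k$-system requires.

\begin{theorem}\label{thm:main}
There is a constant $C=C(S)$ so that, for all $k\ge2$,
\[
\left(\frac k{4\xi}\right)^{\xi}\ \le\ \eta_S(k)\ \le\ \chi_S(k)\ \le\ C\,(k\log k)^{\xi}~.
\]
\end{theorem}

The first inequality comes from a simple construction with Dehn twists, and the content of the theorem is the last one. It implies, for instance, that among any $M$ curves one can find $M/\big(C(k\log k)^\xi\big)$ that pairwise intersect more than $k$ times. We do not know whether the logarithms can be removed.

Along the way we obtain a bound with no unspecified dependence on $S$.

\begin{theorem}\label{thm:uniform}
For every $S$ and every $k\ge0$, we have $\chi_S(k)\le\big(60(k+1)\big)^{2\xi}$.
\end{theorem}

Thus a singly exponential bound in the genus, as in \cite{GGV}, holds for each fixed $k$. Together with the lower bound above, Theorem~\ref{thm:uniform} also shows that $\log\chi_S(k)$ is within absolute constant factors of $\xi\log k$ whenever $k\ge(4\xi)^2$.

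Agol's coloring works because intersection number on the torus is a determinant. No such formula is available in general, but reduction modulo $N$ still has topological meaning. Call two curves \emph{$N$-congruent} if they lie in the same linear sector of a system of Dehn--Thurston coordinates and their coordinates agree modulo $2N$ (see \S\ref{subsec:coordinates}). Write $\tw_v(\alpha)$ for the number of times $\alpha$ twists about a curve $v$ that it crosses, measured in a fixed hyperbolic metric (see \S\ref{subsec:twisting}).

\begin{theorem}\label{thm:congruence}
There is a constant $B=B(S)$ with the following property. Let $k\ge1$ and $N\ge B\sqrt k$, and let $\alpha\ne\beta$ be curves that are $N$-congruent in some coordinate system. If $\iota(\alpha,\beta)\le k$, then there is a curve $v$ so that, for both $\gamma=\alpha$ and $\gamma=\beta$,
\[
1\le\iota(\gamma,v)\le\sqrt k\qquad\text{and}\qquad \iota(\gamma,v)\cdot\big|\tw_v(\alpha)-\tw_v(\beta)\big|\ge48\sqrt k~.
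\]
\end{theorem}

When $N$ is comparable to $\sqrt k$ there are $O(k^\xi)$ congruence classes, which is the right number of colors. The proof of Theorem~\ref{thm:main} therefore has three steps:
\begin{enumerate}
\item Show that twisting is the only way in which coloring by congruence classes can fail. A homological argument finds many parallel circles in a smoothing of $\alpha\cup\beta$, and these give the curve $v$ of Theorem~\ref{thm:congruence}.
\item Call $v$ an `anchor' of $\alpha$ if it crosses $\alpha$ at most $\sqrt k$ times and $\alpha$ twists heavily about it. Show that anchors, unlike curves, can be colored greedily. See Propositions~\ref{prop:predecessors} and \ref{prop:records}.
\item Color each curve by the colors of its anchors, together with its congruence class in coordinates adapted to those anchors.
\end{enumerate}
The idea of working relative to a curve that meets the given ones $O(\sqrt k)$ times is taken from the choice of horoball in \cite{AG}. Here the choice has to be made for each curve separately, with no knowledge of its neighbors.

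\subsection*{Organization}
Twisting and coordinates are reviewed in \S\ref{sec:prelim}, and \S\ref{sec:examples} contains examples, including the lower bound. Theorems~\ref{thm:uniform} and \ref{thm:congruence} are proved in \S\ref{sec:congruence}. Anchors are studied in \S\ref{sec:anchors}, and the coloring is assembled in \S\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard; see \cite{FM,PH} for background. We include proofs where we need a particular form of a statement.

\subsection{Twisting and intersection numbers}\label{subsec:twisting}
Fix a complete hyperbolic metric of finite area on $S$, and let $\ell(v)$ be the length of the geodesic representative of a curve $v$. Distinct lifts of closed geodesics to the universal cover never share an endpoint.

Given $v$, identify the universal cover with the upper half-plane so that a lift $\tilde v$ is the imaginary axis. Its stabilizer is generated by $z\mapsto\lambda z$, where $\lambda=e^{\ell(v)}$, and the quotient by this stabilizer is an annulus $S_v$. A geodesic crossing $\tilde v$ has endpoints $-\lambda^x$ and $\lambda^y$, and its \emph{twist} is $y-x$. This is the signed length of its orthogonal projection to $\tilde v$, divided by $\ell(v)$.

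\begin{definition}[`Strands and twisting numbers', after \cite{Minsky}]
A \emph{strand} of $\alpha$ is a lift of $\alpha$ to $S_v$ that crosses the core geodesic. There are $\iota(\alpha,v)$ strands. If $\alpha$ crosses $v$, then $\tw_v(\alpha)$ is the least twist of a strand of $\alpha$.
\end{definition}

We make two observations. First, the geodesic with exponents $(x,y)$ crosses the $j$th translate of the geodesic with exponents $(x',y')$ exactly when $j$ lies strictly between $x-x'$ and $y-y'$. So the number of crossings of two strands differs by less than $1$ from the distance between their twists. Strands of $\alpha$ are disjoint, so their twists lie in $[\tw_v(\alpha),\tw_v(\alpha)+1)$. Hence strands $a$ and $b$ of distinct curves $\alpha$ and $\beta$ satisfy
\begin{equation}\label{eq:strands}
\Big|\ \#(a\cap b)-|\tw_v(\alpha)-\tw_v(\beta)|\ \Big|<2~.
\end{equation}

Second, a lift $\tilde v'\ne\tilde v$ of $v$ is disjoint from $\tilde v$ and from $\lambda\tilde v'$. Therefore:
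\begin{itemize}
\item[$(\ast)$] The projection of $\tilde v'$ to $\tilde v$ has length less than $\ell(v)$. In particular, if two geodesics each cross both $\tilde v$ and $\tilde v'$, then the exponents of their endpoints on the side of $\tilde v'$ differ by less than $1$.
\end{itemize}

Part (d) of the next lemma is a form of Behrstock's inequality \cite{Behrstock}.

\begin{lemma}\label{lem:twist}
Suppose that $\alpha$, $\beta$ and $w$ cross $v$.
\begin{enumerate}
\item[(a)] We have $\iota(\alpha,\beta)\ge\iota(\alpha,v)\,\iota(\beta,v)\,\big(|\tw_v(\alpha)-\tw_v(\beta)|-4\big)$.
\item[(b)] If $\ell(w)\le\ell(v)$, then $|\tw_v(w)|\le2$.
\item[(c)] If $\ell(w)\le\ell(v)$, then $\iota(\alpha,w)\ge\iota(\alpha,v)\,\iota(v,w)\,\big(|\tw_v(\alpha)|-6\big)$.
\item[(d)] If $|\tw_v(\beta)-\tw_v(w)|\ge4$, then $\beta$ crosses $w$ and $|\tw_w(\beta)-\tw_w(v)|\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
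(a) We may assume $\alpha\ne\beta$. Call a crossing pair of lifts $(\tilde\alpha,\tilde\beta)$ \emph{private} if $\tilde v$ is the one and only lift of $v$ that crosses both. Fix a strand of each curve, with exponents $(x,y)$ and $(x',y')$. Their crossings correspond to the integers $j$ between $x-x'$ and $y-y'$. By $(\ast)$, the corresponding pair is private unless $j$ is within distance less than $1$ of an end of this interval. This excludes at most two values of $j$, so by \eqref{eq:strands} at least $|\tw_v(\alpha)-\tw_v(\beta)|-4$ remain. A deck transformation taking one private pair to another preserves $\tilde v$. Hence distinct private crossings in $S_v$ project to distinct points of $S$, and we may sum over pairs of strands.

(b) Let $\tilde w$ be a lift of $w$ crossing $\tilde v$. The projections of these two geodesics to one another have the same length $L$. Choose new coordinates, reflecting if necessary, in which $\tilde w$ is the imaginary axis and $\tilde v$ has endpoints $-1$ and $e^L$. With $\mu=e^{\ell(w)}$, the geodesic $\mu\tilde v$ is another lift of $v$. Applying $z\mapsto(z+1)/(z-e^L)$ shows that its projection to $\tilde v$ has length
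\[
\log\frac{(\mu e^L+1)(\mu+e^L)}{(\mu-1)^2e^L}>L-\ell(w)~.
\]
By $(\ast)$ we get $L<\ell(v)+\ell(w)\le2\ell(v)$.

(c) Combine (a) and (b).

(d) By \eqref{eq:strands}, a lift $\tilde\beta$ crosses three consecutive translates $\lambda^{-1}\tilde w,\tilde w,\lambda\tilde w$ of a lift of $w$ that crosses $\tilde v$. The outer two lie on opposite sides of $\tilde w$, and $\tilde v$ also crosses all three. By $(\ast)$ applied to $w$, the twists of $\tilde\beta$ and $\tilde v$ about $\tilde w$ differ by less than $2$. They exceed $\tw_w(\beta)$ and $\tw_w(v)$, respectively, by amounts in $[0,1)$.
\end{proof}

\subsection{Coordinates and congruence}\label{subsec:coordinates}
We recall the following from \cite[\S\S1.2, 2.6]{PH}. A pants decomposition $v_1,\dots,v_\xi$, together with some auxiliary choices, gives a \emph{coordinate system}. Each multicurve is determined by its integer coordinates $(m_j,t_j)_{j\le\xi}$, where $m_j$ is its intersection number with $v_j$. A Dehn twist about $v_j$ changes $t_j$ by $\pm m_j$ and leaves the other coordinates alone.

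Sort the curves into \emph{sectors} according to which $t_j$ are negative, and according to which triangle inequality among the $m_j$ (if any) fails in each pair of pants. There are at most $2\xi$ pairs of pants, so there are at most $2^\xi4^{2\xi}=32^\xi$ sectors. The curves in a sector are carried by a common \emph{standard train track}. Their branch weights are linear functions of the coordinates, with coefficients in $\frac12\bZ$, and a curve is determined by its weights. Up to homeomorphisms of $S$, only finitely many standard tracks arise from all coordinate systems.

\begin{definition}[`Congruent curves']
Let $N$ be a positive integer. Two curves are \emph{$N$-congruent} in a coordinate system if they belong to the same sector and their coordinates agree modulo $2N$.
\end{definition}

The weights of $N$-congruent curves on their standard track agree modulo $N$.

\subsection{Minimal position near a train track}
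A train track $\tau$ has a compact neighborhood $F$ foliated by \emph{ties}, and a curve carried by $\tau$ can be drawn in the interior of $F$ transverse to the ties. The \emph{index} of a region is its Euler characteristic minus half the number of its cusps. By the definition of a train track, each complementary region of $\tau$ has negative index.

\begin{lemma}\label{lem:minimal}
Two distinct curves carried by $\tau$ can be drawn in $F$, transverse to the ties and with their given weights, so that they are in minimal position in $S$.
\end{lemma}

\begin{proof}
Choose such a drawing with as few transverse crossings as possible. If it is not in minimal position, there is a bigon $E\subset S$ whose interior misses both curves. Each vertex of $E$ is either a cusp or a smooth point from the viewpoint of the ties, so $E$ has non-negative index. By the Poincar\'e--Hopf theorem, this index is the sum of the indices of the complementary regions inside $E$. Hence $E\subset F$, both vertices are cusps, and the ties in $E$ run from one side to the other. Exchanging the sides of $E$ removes two crossings and preserves the weights, a contradiction.
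\end{proof}

\section{Illustrative examples}\label{sec:examples}

The first example proves the lower bound in Theorem~\ref{thm:main}. The others show what a coloring has to overcome.

\begin{example}[`A box of twists']\label{ex:box}
Among multicurves with $m_1=\dots=m_\xi=2$, let $\alpha$ have the fewest components. If two components met the same $v_j$, changing $t_j$ by one would join them. Any two pants curves on a common pair of pants are connected by an arc of $\alpha$, so $\alpha$ is a single curve.

Twist $\alpha$ a total of $n_j$ times about each $v_j$, where $0\le n_j\le k/4\xi$. The resulting curves have distinct coordinates, and two of them intersect at most $4\sum|n_j-n_j'|\le k$ times. Hence $\eta_S(k)\ge(k/4\xi)^\xi$.
\end{example}

\begin{example}[`Disjoint subsurfaces']\label{ex:bipartite}
Suppose that $S$ contains two disjoint essential subsurfaces of positive complexity. The curves inside them form a complete bipartite subgraph of $\cC_k(S)$ with both sides infinite. So, however the curves are ordered, there is no bound on the number of neighbors that precede a vertex.
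\end{example}

\begin{example}[`Congruent neighbors']\label{ex:congruent}
Let $\alpha$ be as in Example~\ref{ex:box}, and twist it $N$ times about $v_1$, in the direction that preserves its sector. The result is $N$-congruent to $\alpha$ and intersects it at most $4N$ times. Thus congruence classes alone do not color $\cC_k(S)$ properly unless $N>k/4$.

On the torus it is easy to see that all congruent neighbors arise from twisting. If primitive vectors satisfy $\beta-\alpha=Nd\,v$ with $v$ primitive and $d\ge1$, then $\beta$ is obtained from $\alpha$ by splicing in $Nd$ copies of $v$, and $\iota(\alpha,v)=\iota(\alpha,\beta)/Nd$. This is the model for Theorem~\ref{thm:congruence}.
\end{example}

\section{Estimating intersection numbers using congruences}\label{sec:congruence}

Throughout this section, $\alpha\ne\beta$ are $N$-congruent curves. Let $\tau$ be their standard track, and draw them in its neighborhood $F$ as in Lemma~\ref{lem:minimal}. We want a topological substitute for the vector $\beta-\alpha$ of Example~\ref{ex:congruent}.

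A \emph{smoothing} of $\alpha\cup\beta$ is a $1$-manifold obtained by replacing each crossing by two disjoint short arcs, called \emph{corners}, each joining $\alpha$ to $\beta$. It has $2\iota(\alpha,\beta)$ corners in all. If $\alpha$ and $\beta$ cross, then each component alternates between \emph{$\alpha$-edges} and \emph{$\beta$-edges}, and so has at least two corners.

The next proof uses the orientation cover of a train track, and the classical fact that a divisible homology class needs many embedded circles to represent it (compare \cite{MP}).

\begin{lemma}\label{lem:smoothing}
Some smoothing $\delta$ of $\alpha\cup\beta$ has at least $N/2$ components that are not null-homotopic in $F$.
\end{lemma}

\begin{proof}
Let $\hat F\to F$ be the double cover, possibly disconnected, whose points are points of $F$ together with a co-orientation of the tie. Orient the preimages $\hat\alpha$ and $\hat\beta$ so that they cross the ties positively. The surface $\hat F$ deformation retracts to the preimage $\hat\tau$ of $\tau$, which is an oriented graph. The class of $\hat\alpha$ is the cycle on $\hat\tau$ whose coefficients are the weights of $\alpha$, and likewise for $\beta$. These two weight vectors are distinct and congruent, so
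\[
[\hat\beta]-[\hat\alpha]=Nz\qquad\text{for some nonzero }z\in H_1(\hat F;\bZ)~.
\]
Reverse the orientation of $\hat\alpha$, and smooth each of its crossings with $\hat\beta$ in the way that respects orientations. We obtain an oriented $1$-manifold $\hat\delta$ in the class $Nz$. The deck involution reverses the orientations of both $\hat\alpha$ and $\hat\beta$, so it preserves this choice of smoothing. Thus $\hat\delta$ is the preimage of a smoothing $\delta$ of $\alpha\cup\beta$.

Let $\Sigma$ be the closed surface obtained by doubling $\hat F$ along its boundary. Because $\Sigma$ retracts to $\hat F$, the class $z$ is nonzero in $H_1(\Sigma;\bZ)$. Form the graph dual to $\hat\delta\subset\Sigma$, with edges directed from the left side of each circle to the right. The signed lengths of closed walks in this graph are exactly the algebraic intersection numbers of loops in $\Sigma$ with $\hat\delta$. They are all divisible by $N$, and by Poincar\'e duality they are not all zero. So some embedded cycle has nonzero signed length, and therefore at least $N$ edges.

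These edges are non-separating circles in $\Sigma$, so they are not null-homotopic in $\hat F$. At most two of them project to any one component of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
A smoothing has two components if $\iota(\alpha,\beta)=0$, and at most $\iota(\alpha,\beta)$ otherwise. By Lemma~\ref{lem:smoothing}, distinct $N$-congruent curves therefore satisfy
\begin{equation}\label{eq:linear}
N\le\max\{4,\ 2\iota(\alpha,\beta)\}~.
\end{equation}
Fix a coordinate system and take $N=2k+5$. The congruence classes then give a proper coloring of $\cC_k(S)$, and their number is at most $32^\xi(4k+10)^{2\xi}\le\big(60(k+1)\big)^{2\xi}$.
\end{proof}

When $N$ is much larger than $\sqrt{\iota(\alpha,\beta)}$, most of the components in Lemma~\ref{lem:smoothing} have few corners, and many of these are parallel. The following lemma converts this into twisting.

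\begin{lemma}\label{lem:annulus}
Suppose that $\alpha$ and $\beta$ cross, and let $\delta$ be a smoothing. Let $R\ge1$, and let $r>2R$ be an integer. Suppose that an annulus $A\subset S$ contains components $\delta_{-r},\dots,\delta_r$ of $\delta$, in this order and parallel to its core, with $\partial A=\delta_{-r}\cup\delta_r$. If $\delta_{-r}$ and $\delta_r$ each have at most $R$ corners, then the core of $A$ is essential and non-peripheral. Moreover, the curve $v$ that it represents satisfies, for $\gamma=\alpha$ and $\gamma=\beta$,
\[
1\le\iota(\gamma,v)\le R\qquad\text{and}\qquad\iota(\gamma,v)\cdot|\tw_v(\alpha)-\tw_v(\beta)|\ge r-2R~.
\]
\end{lemma}

\begin{proof}
A pair of distinct curves in minimal position is unique up to ambient isotopy \cite[Lem.~2.9]{FM}, so we may assume that $\alpha$ and $\beta$ are geodesics. At each crossing, join the two corners by a short \emph{bridge}. After a small homotopy near the crossings, $\alpha$ becomes a loop that traverses each $\alpha$-edge and each bridge once, and likewise for $\beta$. We use these loops when we speak of meeting $A$, and the geodesics when we count crossings.

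Let $\tilde S$ be the cover of $S$ corresponding to the image of $\pi_1(A)$. It is a plane or an annulus. We identify $A$ with a homeomorphic lift to $\tilde S$, whose core generates $\pi_1(\tilde S)$.

\emph{At most $R$ lifts of $\beta$ meet $A$.} Such a lift is not contained in the interior of $A$, because $\beta$ meets $\partial A$. So it meets $\partial A$, and hence contains one of the $\beta$-edges of $\partial A$. Each component of $\partial A$ has at most $R/2$ of these.

\emph{Some lift $\tilde\alpha$ of $\alpha$ crosses these lifts at least $r$ times in total.} Start on an $\alpha$-edge of $\delta_0$ and follow $\alpha$ until it first reaches $\partial A$. This path lies in $A$ and visits at least $r+1$ components of $\delta$. It must therefore use at least $r$ bridges, each of which is a crossing with a lift of $\beta$ that meets $A$.

Now every lift of $\alpha$ or $\beta$ to $\tilde S$ is a simple geodesic of one of three kinds: a closed core, a strand crossing a closed core, or a line that cuts off a half-plane. The first two kinds occur only if the core of $A$ is essential and non-peripheral. A closed core meets any other lift at most once. A geodesic that enters a half-plane never leaves it, so a lift of the third kind meets any other lift at most twice. Thus two lifts cross at most twice unless both are strands.

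Because $r>2R$, we conclude that the core of $A$ represents a curve $v$, that $\tilde\alpha$ is a strand, and that $m=\iota(\beta,v)$ is positive. Each of the $m$ strands of $\beta$ joins the two ends of $\tilde S=S_v$, and so meets $A$. Hence $m\le R$, and \eqref{eq:strands} gives
\[
r\ \le\ 2(R-m)+m\big(|\tw_v(\alpha)-\tw_v(\beta)|+2\big)\ =\ 2R+m\,|\tw_v(\alpha)-\tw_v(\beta)|~.
\]
This is the claim for $\gamma=\beta$, and the case $\gamma=\alpha$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Only finitely many surfaces $F$ arise, up to homeomorphism. So there is $b=b(S)\ge1$ such that any family of disjoint, homotopically nontrivial circles in $F$ falls into at most $b$ isotopy classes. Put $B=210b$, $R=\sqrt k$ and $r=\lceil50R\rceil$.

Since $N>4$, the curves cross by \eqref{eq:linear}. The smoothing of Lemma~\ref{lem:smoothing} has at most $2k$ corners, so at most $2R$ of its components have more than $R$ corners. The number of nontrivial components with at most $R$ corners is therefore at least
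\[
N/2-2R\ \ge\ 103\,bR\ \ge\ b\,(2r+1)~.
\]
Some $2r+1$ of them are isotopic in $F$, so they lie in an annulus bounded by two of them. Apply Lemma~\ref{lem:annulus}, and note that $r-2R\ge48R$.
\end{proof}

\section{Finding a coloring of the anchors}\label{sec:anchors}

For the rest of the paper, fix $k\ge2$ and put $R=\sqrt k$ and $\Lambda=1+\log_2R$. When $\alpha$ crosses $v$, let $T_v(\alpha)=\iota(\alpha,v)\,\tw_v(\alpha)$.

\begin{definition}[`Anchors and records']
A curve $v$ is an \emph{anchor} of $\alpha$ if
\[
1\le\iota(\alpha,v)\le R\qquad\text{and}\qquad|T_v(\alpha)|\ge24R~.
\]
In that case, the triple $\big(v,\ \iota(\alpha,v),\ \lfloor T_v(\alpha)/R\rfloor\big)$ is a \emph{record} of $\alpha$.
\end{definition}

Note that an anchor has $|\tw_v(\alpha)|\ge24$. The curve $v$ in Theorem~\ref{thm:congruence} is an anchor of whichever of $\alpha$ and $\beta$ has the larger value of $|\tw_v|$.

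An anchor of $\beta$ constrains every neighbor of $\beta$, in a way that depends on the anchor alone.

\begin{lemma}\label{lem:anchor}
Let $v$ be an anchor of $\beta$, and let $w$ cross $v$, with $\ell(w)\le\ell(v)$. Then $\iota(\beta,w)>R$. Moreover, if $\alpha$ crosses $w$ and $\iota(\alpha,\beta)\le k$, then
\begin{equation}\label{eq:follow}
|\tw_w(\alpha)-\tw_w(v)|\ \le\ 7+\frac R{\iota(\alpha,w)\,\iota(v,w)}~.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:twist}(c) we have $\iota(\beta,w)\ge18R\,\iota(v,w)$, which gives the first claim. Lemma~\ref{lem:twist}(a), applied about $w$, then yields
\[
|\tw_w(\alpha)-\tw_w(\beta)|\ \le\ 4+\frac{k}{\iota(\alpha,w)\,\iota(\beta,w)}\ \le\ 4+\frac R{\iota(\alpha,w)\,\iota(v,w)}~.
\]
Finally, $|\tw_w(\beta)-\tw_w(v)|\le3$ by parts (b) and (d) of the same lemma.
\end{proof}

The first claim shows that \emph{the anchors of a curve are pairwise disjoint}. In particular there are at most $\xi$ of them. Anchors of two adjacent curves, on the other hand, may cross.

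\begin{definition}[`Predecessors']
A curve $w$ is a \emph{predecessor} of $v$ if $w$ crosses $v$, if $\ell(w)\le\ell(v)$, and if there are curves $\alpha$ and $\beta$ with $\iota(\alpha,\beta)\le k$ so that $w$ is an anchor of $\alpha$ and $v$ is an anchor of $\beta$. We call $\alpha$ a \emph{witness} for $w$.
\end{definition}

\begin{proposition}\label{prop:predecessors}
A set of pairwise crossing predecessors of a curve $v$ has size at most $(\xi+2)\Lambda$.
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_q$ be pairwise crossing predecessors, listed in order of non-decreasing length, and let $\alpha_i$ be a witness for $w_i$. By Lemma~\ref{lem:twist}(c), any curve $\gamma$ that crosses $w_j$ satisfies
\begin{equation}\label{eq:doubling}
|\tw_{w_j}(\gamma)|\ge8\quad\Longrightarrow\quad\iota(\gamma,w_i)\ge2\,\iota(\gamma,w_j)\ \text{ for all }i<j~.
\end{equation}
Apply \eqref{eq:follow} to $w_j$ and its own witness. With $m=\iota(\alpha_j,w_j)\le R$, we find
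\begin{equation}\label{eq:v twists}
|\tw_{w_j}(v)|\ \ge\ \frac{24R}m-7-\frac Rm\ \ge\ 16~.
\end{equation}
By \eqref{eq:doubling}, the positive integers $\iota(v,w_j)$ decrease by a factor of at least two at each step. So at most $\Lambda$ of them are at most $R$. Discard the corresponding curves $w_j$.

We claim that each remaining $\alpha_i$ crosses at most $\Lambda$ of the remaining $w_j$ with $j\ge i$. The curve $\alpha_i$ has intersection number at most $k$ with some curve anchored by $v$, so \eqref{eq:follow} applies to $\alpha_i$ and every $w_j$ that it crosses. As $\iota(v,w_j)>R$, we get $|\tw_{w_j}(\alpha_i)-\tw_{w_j}(v)|\le8$, and then $|\tw_{w_j}(\alpha_i)|\ge8$ by \eqref{eq:v twists}. By \eqref{eq:doubling}, the nonzero terms of the sequence $\iota(\alpha_i,w_j)$, $j\ge i$, decrease by a factor of at least two at each step. The first term is at most $R$, and the claim follows.

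Now select the first remaining curve, delete all curves crossed by its witness (including the selected curve), and repeat. This selects $s\ge(q-\Lambda)/\Lambda$ curves. After renumbering them $w_1,\dots,w_s$, we have
\[
\iota(\alpha_i,w_i)>0~,\qquad\text{and}\qquad\iota(\alpha_i,w_j)=0\ \text{ for }j>i~.
\]
Let $Y_i$ be the subsurface filled by $w_i,\dots,w_s$. It is connected, because these curves pairwise cross. The curve $\alpha_i$ can be isotoped off $Y_{i+1}$ but crosses $w_i$, so $w_i$ cannot be isotoped into $Y_{i+1}$. Thus $Y_s\subset Y_{s-1}\subset\dots\subset Y_1$ is a strictly increasing chain of connected essential subsurfaces. Here $Y_{s-1}$ has complexity at least $1$, and each later inclusion increases complexity. Hence $s\le\xi+1$, and $q\le(\xi+2)\Lambda$.
\end{proof}

Let $\cH$ be the graph whose vertices are all records of all curves. Two distinct vertices are adjacent if they are records of curves $\alpha$ and $\beta$, possibly equal, with $\iota(\alpha,\beta)\le k$.

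\begin{proposition}\label{prop:records}
The chromatic number of $\cH$ is $O(\sqrt k\log k)$, with a constant depending only on $S$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:uniform} with $k=0$ (or by \cite{BBF}), the curves on $S$ can be divided into finitely many families of pairwise crossing curves. Their number depends only on $S$. We use a separate palette for each family, so it suffices to color the records $(v,m,j)$ with $v$ in a given family.

List the family in order of non-decreasing length. Order its records first by $v$, then by $m$, and then by some enumeration of the integers $j$. This is a well-ordering, so we may color greedily once we bound the number of earlier neighbors of a record $(v,m,j)$.

Let $(w,m',j')$ be such a neighbor. Then $(w,m',j')$ and $(v,m,j)$ are records of curves $\alpha$ and $\beta$, respectively, with $\iota(\alpha,\beta)\le k$.

Suppose that $w\ne v$. Then $w$ is a predecessor of $v$, so by Proposition~\ref{prop:predecessors} there are at most $(\xi+2)\Lambda$ choices for $w$. There are at most $R$ choices for $m'$. Multiplying \eqref{eq:follow} by $m'$ gives
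\[
|T_w(\alpha)-m'\,\tw_w(v)|\le7m'+R\le8R~,
\]
which leaves at most $17$ choices for $j'$.

Suppose instead that $w=v$, so that $m'\le m$. By Lemma~\ref{lem:twist}(a) we have $|\tw_v(\alpha)-\tw_v(\beta)|\le4+k/mm'$, and by definition $|\tw_v(\beta)-jR/m|\le R/m$. Therefore
\[
\left|\frac{T_v(\alpha)}R-\frac{jm'}m\right|\ \le\ \frac{4m'}R+\frac Rm+\frac{m'}m\ \le\ \frac{6R}m~.
\]
This leaves at most $14R/m$ choices of $j'$ for each of the $m$ choices of $m'$.

Altogether there are at most $17(\xi+2)\Lambda R+14R$ earlier neighbors.
\end{proof}

\section{From anchors to chi}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Example~\ref{ex:box}. For the upper bound, let $N=\lceil B\sqrt k\,\rceil$, with $B$ as in Theorem~\ref{thm:congruence}. By Proposition~\ref{prop:records}, there is a proper coloring of $\cH$ by $\{1,\dots,Q\}$, where $Q=O(\sqrt k\log k)$. For each list $(v_1,\dots,v_p)$ of distinct disjoint curves, including the empty list, fix a coordinate system whose first $p$ pants curves are $v_1,\dots,v_p$, and number its sectors.

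Let $\alpha$ be a curve. Its records are pairwise adjacent in $\cH$, so they have distinct colors. List its anchors $v_1,\dots,v_p$ in increasing order of these colors. They are disjoint by Lemma~\ref{lem:anchor}, so the list determines a coordinate system. The \emph{color} of $\alpha$ consists of:
\begin{enumerate}
\item the set of colors of its records;
\item the number of its sector in this coordinate system;
\item the residues modulo $2N$ of its coordinates $m_{p+1},\dots,m_\xi$ and $t_1,\dots,t_\xi$.
\end{enumerate}
The number of colors is at most
\[
\sum_{p=0}^{\xi}Q^p\cdot32^\xi\cdot(2N)^{2\xi-p}\ =\ O\big((k\log k)^\xi\big)~.
\]

Suppose that $\alpha\ne\beta$ have the same color and that $\iota(\alpha,\beta)\le k$. A record of $\alpha$ and a record of $\beta$ are either equal or adjacent in $\cH$. By (1), it follows that $\alpha$ and $\beta$ have exactly the same records. In particular, they have the same list of anchors, they use the same coordinate system, and their coordinates $m_1,\dots,m_p$ are equal. By (2) and (3) they are $N$-congruent.

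The curve $v$ provided by Theorem~\ref{thm:congruence} is an anchor of one of $\alpha$ and $\beta$, and hence of both. Their records at $v$ agree, so $\iota(\alpha,v)=\iota(\beta,v)$ and $|T_v(\alpha)-T_v(\beta)|<R$. But Theorem~\ref{thm:congruence} gives $|T_v(\alpha)-T_v(\beta)|\ge48R$. This contradiction shows that the coloring is proper.
\end{proof}

\begin{remark}
The proof colors the curves that have at most $p$ anchors with $O\big(k^\xi(\log k)^p\big)$ colors. The logarithms enter only through Proposition~\ref{prop:predecessors}. For $\xi=1$ they are unnecessary, by Agol's coloring. Whether $\chi_S(k)=O(k^\xi)$ on every surface is left open.
\end{remark}

\end{document}
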